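\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\p}{\partial}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\nrm}[1]{\left\| #1\right\|}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\sref}[1]{Sec.~\ref{#1}}
\newcommand{\aref}[1]{Appendix~\ref{#1}}

\begin{document}

\title{Time dependence of correlation functions in two-dimensional turbulence:
a closure at large wave-numbers with rigorous error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stationary and homogeneous two-dimensional (2D) turbulence, driven at large
scales by a force white in time, and determine how its correlation functions depend on time
at large wave-numbers $p$. Existing predictions rest on a renormalization group expansion
whose remainder has not been bounded. We work from the Navier-Stokes equation and estimate
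all the neglected terms. In the frame swept by the initial velocity, every multi-time
$n$-point function equals the equal-time one multiplied by an explicit Gaussian factor. For
two points this factor is $\exp(-\varepsilon p^2t^3/6)$, where $\varepsilon$ is the energy
injection rate. In a scaling range the relative error is of order $p^{-1/3}$ up to
logarithms, whether or not the flow is intermittent. We also give an equal-time criterion
under which the Eulerian functions take the renormalization group form. We then bound the
Eulerian two-point function at arbitrary delays. With any positive Ekman friction, its
inviscid limit is at most of order $p^2\exp[-c\min\{(pt)^{4/5},p^{4/11}\}]$, with no
assumption on the statistics. No power law in $p$ therefore survives at unequal times.
\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional (2D) flows conserve enstrophy along with energy. When stirred, they send the
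former to small scales and the latter to large ones
\cite{Kraichnan67,Batchelor69,Boffetta12}. In the direct cascade the energy spectrum is
expected to be close to $k^{-3}$. It acquires a logarithm when friction is confined to the
large scales \cite{Kraichnan71,Falkovich94}, and is steepened by an Ekman friction
\cite{Nam00,Bernard00}. In both cases the turnover time of an eddy hardly depends on its
size, which suggests a dynamical exponent $z=0$. Eulerian correlations decay much faster,
because small eddies are swept past the observer by large ones
\cite{Kraichnan64,Tennekes75}. Relaxation times close to $1/k$ are indeed found in 2D
simulations \cite{Cifani26}.

The most detailed predictions come from the Non-Perturbative Renormalisation Group (NPRG)
\cite{Tarpin18,Tarpin19,Canet22}. Tarpin, Canet, Pagani and Wschebor \cite{Tarpin19} closed
the 2D flow equations at leading order in a large wave-number expansion. Up to logarithms,
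their two-point function carries a factor
\begin{equation}
 \exp[-k^2f(t)]\,,\qquad f(t)\propto t^2\ \text{ at small }t\,,\qquad
 f(t)\propto|t|\ \text{ at large }t\,,
 \label{eq:nprg}
\end{equation}
with coefficients that depend on the fixed-point propagator. They left the explicit 2D
solution for $n$ points open. In three dimensions, simulations confirmed the first regime and
could not resolve the second \cite{Gorbunova21}. The same work explains that \eq{eq:nprg}
follows from Kraichnan's sweeping argument if the displacement of a fluid particle is
Gaussian and independent of the small scales.

However, neither property is known for the Navier-Stokes (NS) equation, and the terms dropped
in the NPRG expansion have not been bounded. Related formulas have been derived for scalars in
prescribed Gaussian flows \cite{Pagani21,Wang26}. For the NS equation, the closest rigorous
work known to us is that of Drivas, Johnson, Lalescu and Wilczek \cite{Drivas17}. They bound
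the terms in the equation for a band-passed velocity and conclude that sweeping dominates.
This does not provide the form of the correlation functions, nor their rate of decay.

In this paper we derive the time dependence in 2D with explicit error bounds. There are three
results. First, we isolate a part of the displacement which is exactly Gaussian and
independent of the initial field, and we close all $n$-point functions on a new time scale
$(\varepsilon k^2)^{-1/3}$, much longer than the sweeping time. The resulting laws contain no
unknown coefficient. Second, we obtain an equal-time criterion under which both regimes of
\eq{eq:nprg} hold, together with their extension to $n$ points. Third, we prove a
stretched-exponential bound on the Eulerian two-point function at all delays. It establishes
that scale invariance is broken at unequal times. We do not prove the Gaussian decay in $k$
of \eq{eq:nprg} at fixed $t$ for general parameters, and we do not address equal-time
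intermittency.

The model is specified in \sref{sec:model} and the closure is stated in \sref{sec:closure}.
Its consequences for $n$-point functions are drawn in \sref{sec:time}, and arbitrary delays
are treated in \sref{sec:alltimes}. The detailed derivations are given in the appendices.

\section{Stochastic Navier-Stokes equation and its equal-time amplitudes}
\label{sec:model}

\subsection{Equation for the vorticity}

We work on the torus of side $2\pi$, with spatial integrals normalized to $\int_x1=1$. The
vorticity has zero mean and obeys
\begin{equation}
 d\omega+(u\cdot\nabla\omega+A\omega)\,dt=dW\,,\qquad u=K*\omega\,,
 \label{eq:NS}
\end{equation}
where $K$ is the Biot-Savart kernel. The damping and the real Gaussian force are given in
Fourier space by
\begin{equation}
 A_k=\alpha+R_k+\nu k^2\,,\qquad \mean{dW_k\,dW_l^*}=N_k\,\delta_{kl}\,dt\,,
\end{equation}
with $\alpha\ge0$ and $0<\nu\le1$. The non-negative profiles $R_k$ and $N_k$ depend on $|k|$
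only and vanish for $|k|>k_0$, and $N_0=0$. Thus $\alpha$ is an Ekman friction, and $R$ is a
large-scale friction as in \cite{Tarpin19}. The injection rates of energy and enstrophy are
$\varepsilon=\frac12\sum_kN_k/k^2>0$ and $\eta=\frac12\sum_kN_k$.

Stationary homogeneous solutions exist, are smooth in space, and have finite moments of all
their Sobolev norms \cite{Kuksin12}. We consider any one of them, and denote by
$\mean{\cdot}_0$ the average conditioned on the history up to time $0$.

\subsection{Definition of the amplitudes}

We write $|f|_q$ for the spatial $L^q$ norm of one realization, and
$\nrm{f}_q=\langle|f|_q^q\rangle^{1/q}$. For a homogeneous field, $\nrm{f}_q^q$ is the
one-point moment of order $q$. The linear response to the force is
\begin{equation}
 w(t)=\int_0^te^{-(t-s)A}\,dW(s)\,,\qquad U=K*w\,.
\end{equation}
Let $\Omega\ge1$ be the smallest number such that
\begin{equation}
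 \nrm{\omega}_q\le\Omega\sqrt q\,,\qquad \nrm{w(t)}_q\le\Omega\sqrt q
 \qquad\text{for all }q\ge2,\ 0\le t\le1\,.
 \label{eq:Omega}
\end{equation}
For any $\alpha>0$, $\Omega$ is bounded independently of $\nu$ (\aref{app:moments}). For
$\alpha=0$ we have no such bound, and the results apply whenever $\Omega$ is finite. We
therefore keep $\Omega$ explicit.

Fix an integer $n\ge2$ and a wave-number $p>k_0$. The band-passed and high-passed vorticities
are
\begin{equation}
 \theta_k=\varphi(|k|/p)\,\omega_k\,,\qquad (\omega_>)_k=[1-\chi(|k|/p)]\,\omega_k\,.
\end{equation}
The real functions $\varphi$ and $\chi$ are smooth. The first is supported in $[1,2]$. The
second equals $1$ below $1/4$ and $0$ above $1/3$. The errors are expressed through
\begin{equation}
 b=\nrm{\omega_>}_n\,,\qquad \Lambda=2n+\ln(1+\Omega/b)\,.
\end{equation}

All our inequalities hold for arbitrary values of these quantities. To interpret them, we say
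that $p$ lies in a \emph{scaling range} if $p\le\nu^{-1/2}$ and if $\Omega$, $\Lambda$ and
$b/\nrm{\theta}_n$ are bounded by powers of $\ln p$. For $\alpha>0$, this covers power laws
with arbitrary anomalous exponents and logarithmic corrections. It is a condition on
equal-time statistics only. We do not prove that such a range exists.

The constants $C$ and $c$, and those implied by $O(\cdot)$, may depend on
$n,\varphi,\chi,N,R,\alpha$. They never depend on $\nu$, $p$, $t$, $\Omega$ or $b$.

\section{Closure at large wave-numbers}
\label{sec:closure}

\subsection{Noiseless sweeping and Gaussian displacement}

We split the motion of a fluid particle into two parts. The first is the flow $S_t$ of the
velocity $v(t)=e^{-tA}u(0)$. It preserves area, is fixed by the field at time $0$, and reads
$S_tx\simeq x+t\,u(0,x)$ at short times. Nothing is assumed about its statistics. The second
part is
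\begin{equation}
 \zeta(t,x)=\int_0^tU(s,x)\,ds\,,
\end{equation}
which is Gaussian, homogeneous, and independent of the history up to time $0$. By the symmetry
of the lattice under rotation by $\pi/2$, its covariance at a given point is $D(t,t')$ times
the identity, with
\begin{equation}
 D(t,t')=\frac12\sum_l\frac{N_l}{l^2}\int_0^{\infty}g_l(t-s)\,g_l(t'-s)\,ds\,,\qquad
 g_l(t)=\frac{1-e^{-A_lt_+}}{A_l}\,,
 \label{eq:D}
\end{equation}
where $t_+=\max(t,0)$. At short times $D(t,t)=\varepsilon t^3[1+O(t)]/3$, the familiar
variance for a particle whose velocity diffuses \cite{Obukhov59}.

\subsection{Estimate of the neglected terms}

Let $\theta_0$ be the field $\theta$ at time $0$, and let $\Theta_t=\theta_0\circ S_t^{-1}$.
For all $0\le t\le1$ and $y\in\mathbb R^2$, we prove in \aref{app:closure} that, as fields of
$x$,
\begin{align}
 \nrm{\theta(t,x)-\Theta_t\big(x-\zeta(t,x-y)\big)}_n&\le C\,\delta\,b\,,\label{eq:cl1}\\
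 \nrm{\theta(t,S_tx)-\theta_0\big(x-\zeta(t,x-y)\big)}_n&\le C\,\delta\,b\,,\label{eq:cl2}
\end{align}
where
\begin{equation}
 \delta=\big[\Lambda^{3/2}\Omega\,(1+p|y|)+\alpha+\nu p^2\big]\,t
 +\Lambda^3\Omega^2\,p\,t^2\,.
 \label{eq:delta}
\end{equation}
Here $C$ depends only on $n,\varphi,\chi,k_0$. The offset $y$ allows several neighbouring
points to share the same displacement. The first term of $\delta$ accounts for strain and
damping, and the second for the nonlinear acceleration. The error is proportional to the
small-scale amplitude $b$, so the estimate remains useful for steep spectra.

The sweeping parameter $pt$ does not appear in $\delta$. The displacement $\zeta$ reaches the
size $1/p$ at the time $t_p=(\varepsilon p^2)^{-1/3}\gg1/p$. In a scaling range, for
$t=O(t_p)$ and $p|y|=O(1)$, one has $\delta=O(p^{-1/3})$ up to logarithms. This gain relies on
the slowness of the 2D cascade. With three-dimensional Kolmogorov scaling, $t_p$ would be the
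turnover time itself.

\section{Time dependence of generic correlation functions}
\label{sec:time}

\subsection{The $n$-point function in the swept frame}

Take times $0\le t_j\le1$ and points $y_j$, for $1\le j\le n$. From now on $\delta$ is
evaluated at the largest $t_j$ and the largest $|y_j|$. We apply \eq{eq:cl2} at the point
$x+y_j$ with $y=y_j$, multiply, and use H\"older's inequality. Since $\zeta$ is independent of
$\theta_0$, homogeneity gives
\begin{equation}
 \Big\langle\prod_j\theta(t_j,S_{t_j}y_j)\Big\rangle
 =\big\langle G\big(\{y_j-\zeta(t_j,0)\}\big)\big\rangle+O(\delta b^n)\,,
 \label{eq:conv}
\end{equation}
where $G(\{y_j\})=\langle\prod_j\theta_0(y_j)\rangle$ is the equal-time function. The
remaining average is Gaussian, and we obtain the closed expression
\begin{align}
 \Big\langle\prod_j\theta(t_j,S_{t_j}y_j)\Big\rangle
 =\sum_{\{k_j\}}&\Big\langle\prod_j\theta_{k_j}\Big\rangle\,e^{i\sum_jk_j\cdot y_j}
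 \nonumber\\
 &\times\exp\Big[-\frac12\sum_{i,j}k_i\cdot k_j\,D(t_i,t_j)\Big]+O(\delta b^n)\,.
 \label{eq:npoint}
\end{align}
Exceptional configurations of wave-vectors need not be excluded.

Replacing $g_l(t)$ by $t_+$ changes $\zeta$ by $O(t^{5/2})$ in root mean square. Since
$|\nabla G|\le Cpb^n$ and $pt^{5/2}\le\delta$, \Eq{eq:npoint} also holds with the exponential
replaced by
\begin{equation}
 \exp\Big[-\frac\varepsilon2\int_0^\infty\Big|\sum_jk_j\,(t_j-s)_+\Big|^2ds\Big]\,.
 \label{eq:universal}
\end{equation}
This factor depends on the force only through $\varepsilon$, and contains no logarithm. Let us
stress that the frame $S_t$ is known at time $0$. It differs from the quasi-Lagrangian frame
\cite{Belinicher87}, which follows the actual particle.

\subsection{The two-point function and the memory of the initial field}

For $n=2$ and the times $t$ and $0$, one finds
\begin{equation}
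 \mean{\theta(t,S_ty)\,\theta_0(0)}=\sum_k\mean{|\theta_k|^2}\,
 e^{ik\cdot y}\,e^{-\varepsilon k^2t^3/6}+O(\delta b^2)\,.
 \label{eq:cubic}
\end{equation}
More strongly, the conditional average of \eq{eq:cl2} at $y=0$ gives
\begin{equation}
 \nrm{\mean{\theta(t)}_0-\big(e^{\varepsilon t^3\nabla^2/6}\theta_0\big)\circ S_t^{-1}}_2
 \le C\delta b\,.
 \label{eq:condmean}
\end{equation}
Multiplying by $\theta_0$ expresses the Eulerian two-point function as an equal-time average.
For $pt=O(1)$ the heat operator is negligible, and one recovers the random sweeping picture of
\cite{Kraichnan64}, with the actual joint law of $u$ and $\theta$.

The cubic law can also be observed without any change of frame. Consider two flows with the
same state at time $0$, driven afterwards by independent forces. Their correlation is
$\mathcal P(t)=\nrm{\mean{\theta(t)}_0}_2^2$. As $S_t$ preserves area, \eq{eq:condmean} yields
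\begin{equation}
 \mathcal P(t)=\sum_k\mean{|\theta_k|^2}\,e^{-\varepsilon k^2t^3/3}+O(\delta b^2)\,.
 \label{eq:memory}
\end{equation}
By stationarity, and because conditioning contracts the $L^2$ norm, $\mathcal P$ is
non-increasing. At $t_*=(3\ln p)^{1/3}t_p$ the exponential is at most $1/p$. For large $p$,
\Eq{eq:memory} therefore holds for \emph{all} $t\ge0$, with $\delta$ evaluated at $t_*$. The
small scales thus remain predictable long after their Eulerian correlation has decayed.

\subsection{Eulerian $n$-point functions for fast large scales}
\label{sec:fast}

The frame $S_t$ can be removed if the large scales quickly forget their initial value. Let
$T\le1/2$, and define the equal-time quantities
\begin{equation}
 V_T=\sup_{s\ge T}\nrm{e^{-sA}u}_{3\Lambda}\,,\qquad
 \delta'=\delta\big|_{t=2T}+p\,T\,V_T\,.
\end{equation}
For $T\le t\le2T$, \Eq{eq:cl1} remains true with $\Theta_T$ in place of $\Theta_t$ and
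$\delta'$ in place of $\delta$ (\aref{app:closure}). Denoting by $G_\Theta$ the $n$-point
function of $\Theta_T$, the argument leading to \eq{eq:conv} gives, for $T\le t_j\le2T$,
\begin{equation}
 \Big\langle\prod_j\theta(t_j,y_j)\Big\rangle
 =\big\langle G_\Theta\big(\{y_j-\zeta(t_j,0)\}\big)\big\rangle+O(\delta'b^n)\,.
\end{equation}
When all the $t_j$ equal $T$, the common shift drops out, so that
$G=G_\Theta+O(\delta'b^n)$. We use this at the points $y_j-\zeta(t_j,0)$. It adds an error of
order $\Lambda^{3/2}\Omega\,pT\langle|\zeta|\rangle b^n\le C\delta'b^n$. Hence \emph{the
Eulerian function $\langle\prod_j\theta(t_j,y_j)\rangle$ is given by the right-hand side of
\eq{eq:npoint}, with error $O(\delta'b^n)$}. The constant again depends only on
$n,\varphi,\chi,k_0$.

For two points at times $T+t$ and $T$, the Gaussian factor is $\exp[-k^2f(t)]$ with
\begin{equation}
 f(t)=\frac14\sum_l\frac{N_l}{l^2A_l^3}
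 \Big[A_lt-1+e^{-A_lt}-\tfrac12e^{-2A_lT}\big(1-e^{-A_lt}\big)^2\Big]\,.
 \label{eq:f}
\end{equation}
For $A_lT\gg1$ the last term is negligible. One then obtains both regimes of \eq{eq:nprg} and
the crossover between them, with explicit coefficients.

If the forced modes are damped at a rate $\gamma$ and have the velocity $U_0$, the crossover
is visible for $p\sim\gamma/U_0$. Taking $T$ a large multiple of $1/\gamma$, the error is
small when $\Omega/\gamma$, $\Omega^2/(\gamma U_0)$, $(\alpha+\nu p^2)/\gamma$ and $V_T/U_0$
are small enough compared with powers of $\Lambda$ and $\gamma T$. This is a sufficient
criterion which can be measured. We have not proved that a given family of parameters
fulfills it.

\section{Two-point function at arbitrary time delays}
\label{sec:alltimes}

\subsection{Stretched-exponential bound}

The closure only determines correlations down to an inverse power of $p$. We now bound them
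far below this level. In this section we require that, for every straight line through the
origin, the forced wave-vectors lying off this line generate $\mathbb Z^2$. This holds for
instance if the modes with $k^2=1$ and $k^2=2$ are forced.

Let $C_\omega(t,k)=\mean{\omega_k(t)\,\omega_k(0)^*}$. For all $t$ and all $p>k_0$, we prove
in \aref{app:bound} that
\begin{gather}
 \sum_{p\le|k|\le2p}|C_\omega(t,k)|\le C\,\Omega^2\big(p^2e^{-cQ}+p\sqrt\nu\big)\,,
 \label{eq:main}\\
 Q=\min\Big\{\Big(\frac{p^2t^2}{\Omega}\Big)^{2/5},\ Q_\infty\Big\}\,,\qquad
 Q_\infty=\Big(\frac{p^2}{\Omega^3}\Big)^{2/11}\,.
\end{gather}
Let also $P\omega$ be the projection of $\omega$ on the modes $p\le|k|\le2p$. For any
$0<\kappa<1$ and all $t\ge0$, with constants depending on $\kappa$,
\begin{equation}
 \nrm{\mean{P\omega(t)}_0}_2\le C\,\Omega\,\Big(p^2e^{-(1-\kappa)\varepsilon p^2t^3/6}
 +p^2e^{-cQ_\infty}+p\sqrt\nu\Big)\,.
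 \label{eq:main2}
\end{equation}
The exponent of \eq{eq:cubic} thus persists, as an upper bound, in the exponentially small
regime. By the Cauchy-Schwarz inequality, \eq{eq:main2} also bounds every $n$-point function
whose latest field is $P\omega$ and is separated by a delay $t$ from all the others.

The derivation has three steps. Over a short window, the flow is approximated with exponential
accuracy by a regularized Lagrangian dynamics. This dynamics is analytic in the force. The
Gaussian integral over one well-chosen component of the force is then shifted into the complex
plane, where the sweeping phase becomes a damping. The regularization is needed because
trajectories are analytic in time for H\"older vorticity \cite{Constantin15}, but in general
only Gevrey for bounded vorticity \cite{Gamblin94,Latocca26}.

\subsection{Breaking of scale invariance}

For $\alpha>0$, $\Omega$ is bounded, and \eq{eq:main} gives without further assumption
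\begin{equation}
 \limsup_{\nu\to0}|C_\omega(t,k)|\le C_t\,e^{-c|k|^{4/11}}\qquad\text{for every }t\ne0\,.
\end{equation}
In the inviscid limit, the two-time correlation is therefore infinitely differentiable in
space, however rough the vorticity. In particular, a scaling form
$C_\omega(t,k)\simeq k^{-a}F(k^zt)$ with $z=0$ is impossible unless $F$ vanishes at all
non-zero delays.

The decay cannot start much before the sweeping time, since (\aref{app:closure})
\begin{equation}
 \nrm{\theta(t)-\theta_0}_2\le C\,|t|\,
 \big(p\,\Omega\Lambda^{1/2}+\Omega\Lambda^{3/2}+\alpha+\nu p^2\big)\,b\,,
 \label{eq:early}
\end{equation}
where $b$ and $\Lambda$ are taken at $n=2$. Consider a scaling range in which
$p\sqrt\nu\ll\nrm{\theta}_2^2$. By \eq{eq:early}, the normalized correlation of $\theta$ is
close to one until $p|t|$ reaches an inverse power of $\ln p$. By \eq{eq:main}, it is
negligible as soon as $p|t|$ exceeds a power of $\ln p$. The Eulerian dynamical exponent is
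thus $z=1$, for any values of the equal-time exponents.

\section{Conclusion and perspectives}

We have derived the time dependence of the small scales of forced 2D turbulence with bounds on
all the neglected terms. In the swept frame, the $n$-point functions are closed, and their
decay is fixed by $\varepsilon$ alone. The laws \eq{eq:cubic} and \eq{eq:memory} can be tested
without any fit. In the Eulerian frame, the NPRG form is recovered under an explicit
criterion, and the disappearance of power laws at unequal times is proved for any Ekman
friction.

Several questions remain. We do not claim that the exponents $4/5$ and $4/11$ are optimal.
Outside the regime of \sref{sec:fast}, our bounds neither confirm nor exclude the faster decay
$\exp(-\mathrm{const}\,k^2|t|)$. They also use the whiteness of the force in an essential way.
Finally, the equal-time statistics enter here as an input, so the next-to-leading term left
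undetermined in \cite{Tarpin19} is still to be computed.

\appendix

\section{Moments of the vorticity}
\label{app:moments}

Let $\alpha>0$. The following argument is standard (see \cite{Bessaih14} for $R=0$). It\^o's
formula for $|\omega|_2^{2m}$ in the stationary state gives
\begin{equation}
 \alpha\mean{|\omega|_2^{2m}}\le(2m-1)\,\eta\mean{|\omega|_2^{2m-2}}\,,
\end{equation}
where the viscous term and the term in $R$, which have a favourable sign, were dropped. As $R$
acts on finitely many modes, $|R\omega|_\infty\le C|\omega|_2$, and hence
$\nrm{R\omega}_q\le C\sqrt q$. For even $q$, It\^o's formula for $\int_x\omega^q$ and
H\"older's inequality give
\begin{equation}
 \alpha\nrm{\omega}_q^2\le\nrm{R\omega}_q\nrm{\omega}_q+(q-1)\,\eta\,.
\end{equation}
Thus $\nrm{\omega}_q\le C\sqrt q$ uniformly in $\nu$. The field $w(t)$ is Gaussian, with
variance at most $2\eta$ for $t\le1$. This bounds $\Omega$.

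\section{Derivation of the closure}
\label{app:closure}

In this appendix the constants depend only on $n,\varphi,\chi,k_0$. We use the
Calder\'on-Zygmund theorem \cite{Stein70}: for $q\ge2$, the map $\omega\mapsto\nabla u$ and
the Leray projector have norm at most $Cq$ on $L^q$. The operator $e^{-sA}$ is a damped heat
kernel composed with a modification of finitely many modes, so its norm on $L^q$ is at most
$C$. For $a=u,v,U$ and times in $[0,1]$, it follows that
\begin{equation}
 \nrm{a}_q\le C\Omega\sqrt q\,,\qquad \nrm{\nabla a}_q\le C\Omega\,q^{3/2}\,.
 \label{eq:basic}
\end{equation}

Define $n'\in(n,2n]$ by $1/n=1/\Lambda+1/n'$. Interpolating between $L^n$ and $L^{2n}$, in the
manner of Yudovich \cite{Yudovich63}, we get
\begin{equation}
 \nrm{\omega_>}_{n'}\le b\,(C\Omega/b)^{2n/\Lambda}\le Cb\,.
 \label{eq:interp}
\end{equation}
Since $\theta$ is a smooth filtering of $\omega_>$, one has
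$\nrm{\theta}_{n'}+\nrm{\nabla\theta}_{n'}/p\le Cb$.

\subsection{Transport of the band-passed vorticity}

Let $\phi_p$ be the kernel on $\mathbb R^2$ of the filter $\varphi(|k|/p)$. The band is not
forced, so that $\p_t\theta+u\cdot\nabla\theta=r(u,\omega)-A\theta$, with the usual commutator
\cite{DiPerna89,Drivas17}
\begin{equation}
 r(u,\omega)(x)=\int d^2y\;\nabla\phi_p(y)\cdot[u(x)-u(x-y)]\;\omega(x-y)\,.
\end{equation}
Because $\int|y||\nabla\phi_p|\le C$, one has
$\nrm{r(u,\omega)}_n\le C\nrm{\nabla u}_{q_1}\nrm{\omega}_{q_2}$ whenever
$1/q_1+1/q_2=1/n$.

Put $\omega_<=\omega-\omega_>$, and split $u$ accordingly. Neither $\omega_<$ nor
$u_<\cdot\nabla\omega_<$ has modes beyond $2p/3$, so $r(u_<,\omega_<)=0$. Therefore
$r=r(u,\omega_>)+r(u_>,\omega_<)$, and
\begin{equation}
 \nrm{r}_n\le C\nrm{\nabla u}_\Lambda\nrm{\omega_>}_{n'}
 +C\nrm{\nabla u_>}_{n'}\nrm{\omega_<}_\Lambda\le C\Omega\Lambda^{3/2}b\,.
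\end{equation}
Moreover $\nrm{A\theta}_n\le C(\alpha+\nu p^2)b$ and
$\nrm{u\cdot\nabla\theta}_n\le C\Omega\Lambda^{1/2}pb$. Integrating at fixed $x$ gives
\eq{eq:early}. Integrating along the flow $X_t$ of $u$, which preserves area, gives
\begin{equation}
 \nrm{\theta(t)-\theta_0\circ X_t^{-1}}_n\le C\,t\,(\Omega\Lambda^{3/2}+\alpha+\nu p^2)\,b\,.
 \label{eq:transport}
\end{equation}

\subsection{Expansion of the displacements}

Denote by $O_*$ any field whose norm $\nrm{\cdot}_q$ is at most $C\Omega^2q^3t^2$ for all
$q\ge2$. The norms $\nrm{\cdot}_q$ are unchanged by composition with a random area-preserving
map. If $f$ is determined at time $0$, they are also unchanged by the substitution
\begin{equation}
 f(x)\to f\big(x-s'\zeta(t,x-y)\big)\,,\qquad s'\in[0,1]\,,
 \label{eq:subst}
\end{equation}
because $\zeta(t,x-y)$ is independent of $f$ and its law does not depend on $x$.

Let $x(s)$ be the trajectory of $a=u$ or $a=v$ which ends at $x(t)=x$. Then
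\begin{equation}
 a(s,x(s))-a(s,x)=-\int_s^t\big[a(s'')\cdot\nabla a(s)\big](x(s''))\,ds''\,.
\end{equation}
By \eq{eq:basic}, $x(0)=x-\int_0^ta(s,x)\,ds+O_*$. Next, $u-v-U$ is the Duhamel integral of
the projected term $-u\cdot\nabla u$, so its norm at time $s$ is at most $Cs\,\Omega^2q^3$.
With $m(x)=\int_0^tv(s,x)\,ds$, and omitting the argument $t$ of $\zeta$, we obtain
\begin{equation}
 X_t^{-1}x=x-m(x)-\zeta(x)+O_*\,,\qquad S_t^{-1}x=x-m(x)+O_*\,.
 \label{eq:flows}
\end{equation}

Two further differences are $O_*$. For $m(x-\zeta(x-y))-m(x)$, this follows from the mean
value formula and \eq{eq:subst}. For $\zeta(S_tx)-\zeta(x)$, it follows by integrating
$v\cdot\nabla\zeta$ along $S_s$. Inserting them in \eq{eq:flows},
\begin{align}
 S_t^{-1}\big(x-\zeta(x-y)\big)&=X_t^{-1}x+Z_1\,,\\
 x-\zeta(x-y)&=X_t^{-1}S_tx+Z_2\,,
\end{align}
where both $Z_i$ are of the form $\zeta(x)-\zeta(x-y)+O_*$. As $U$ has finitely many modes,
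$\nrm{\nabla\zeta}_q\le C\Omega\sqrt q\,t$. Hence $\nrm{pZ_i}_{3\Lambda}\le C\delta$.

For $T\le t\le2T$, replacing $S_t$ by $S_T$ in the first relation adds $O_*$ and the field
$\int_T^tv\,ds$ evaluated at $x-\zeta(x-y)$. By \eq{eq:subst}, one then has
$\nrm{pZ_1}_{3\Lambda}\le C\delta'$.

\subsection{Effect of an error on the displacement}

We use Peetre's maximal function \cite{Peetre75},
\begin{equation}
 \theta^*(x)=\sup_{y\in\mathbb R^2}\frac{|\nabla\theta_0(x+y)|}{p\,(1+p|y|)^2}\,.
\end{equation}
The field $\nabla\theta_0$ is reproduced by a kernel bounded by $Cp^2(1+p|y|)^{-4}$. Jensen's
inequality and $1+p|y'|\le(1+p|y|)(1+p|y-y'|)$ then give, since $n'\ge2$,
\begin{equation}
 \theta^*(x)^{n'}\le C\int d^2y'\,\frac{p^2}{(1+p|y'|)^4}\,
 \Big|\frac{\nabla\theta_0(x+y')}p\Big|^{n'}\,.
\end{equation}
Thus $\nrm{\theta^*}_{n'}\le Cb$. By the mean value theorem,
$|\theta_0(Y+Z)-\theta_0(Y)|\le p|Z|(1+p|Z|)^2\theta^*(Y)$. If $Y$ preserves area and
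$\nrm{pZ}_{3\Lambda}\le\varrho$, H\"older's inequality yields
\begin{equation}
 \nrm{\theta_0(Y+Z)-\theta_0(Y)}_n\le C(\varrho+\varrho^3)\,b\,.
\end{equation}
We apply this with $Y=X_t^{-1}$ and with $Y=X_t^{-1}S_t$, and combine it with
\eq{eq:transport}. This proves \eq{eq:cl1} and \eq{eq:cl2} for $\delta\le1$. For $\delta>1$
they are trivial, since each of the four fields involved has the norm $\nrm{\theta}_n\le Cb$.
The variant used in \sref{sec:fast} follows in the same way.

\section{Derivation of the bounds at arbitrary delays}
\label{app:bound}

Let $q\ge4$, and consider a time window $[0,\tau]$. We set
\begin{equation}
 M=C_0\Omega\sqrt q\,,\qquad \ell=e^{-q}\,,\qquad Mq\tau\le\beta\,,
\end{equation}
where $C_0$ is a large constant and $\beta$ a small one. We write $\omega_0=\omega(0)$, and
$|w|=\sup_{s\le\tau}\sum_k|w_k(s)|$. Markov's inequality and \eq{eq:Omega} show that
$|\omega_0|_q\le M$ with probability at least $1-e^{-q}$. Integration by parts gives
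$\sup_s|w_k|\le2\sup_s|W_k|$, so that $|w|\le M/4$ with probability at least $1-Ce^{-q}$.
Below we work on the event
\begin{equation}
 \mathcal E=\{|\omega_0|_q\le M,\ |w|\le M\}\,,\qquad
 \mathrm{Prob}(\mathcal E^c)\le Ce^{-q}\,.
\end{equation}

\subsection{Regularized Lagrangian dynamics}

As in vortex methods \cite{Beale82}, we smooth the Biot-Savart kernel. Let
$J=e^{\ell^2\nabla^2}$ and $K_\ell=JK$, and let $d(x)$ be the distance from $x$ to
$2\pi\mathbb Z^2$. Up to a sign, $K_\ell=\int_{\ell^2}^\infty\nabla^\perp h_s\,ds$, where
$h_s$ is the periodic heat kernel, an entire function.

Take $|y|\le d(x)/3$ and $j=1,2$. For $s\le1$, the sum over images gives
$|\nabla^jh_s(x+iy)|\le Cs^{-1-j/2}e^{-d(x)^2/8s}$. For $s\ge1$, the Fourier series gives the
bound $Ce^{-s}$. Therefore
\begin{equation}
 |K_\ell(x+iy)|\le\frac C{d(x)+\ell}\,,\qquad
 |\nabla K_\ell(x+iy)|\le\frac C{(d(x)+\ell)^2}\,.
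 \label{eq:kernel}
\end{equation}

We introduce positions $X(s,a)=a+\xi(s,a)$ and weights
$\mu(s,a)=e^{-\alpha s}\omega_0(a)+\vartheta(s,a)$, where $\xi$ and $\vartheta$ are periodic
in the label $a$ and vanish at $s=0$. They evolve according to
\begin{align}
 \dot\xi(a)&=U(X(a))+\int_{a'}K_\ell\big(X(a)-X(a')\big)\,\mu(a')\,,\label{eq:ode1}\\
 \dot\vartheta(a)&=-\alpha\vartheta(a)-\dot\xi(a)\cdot\nabla w(X(a))
 -\int_{a'}R\big(X(a)-X(a')\big)\,\mu(a')\,,\label{eq:ode2}
\end{align}
with $R(x)=\sum_kR_ke^{ik\cdot x}$. We allow $\xi$, $\vartheta$ and $w$ to be \emph{complex},
with $|w|\le M$, and we use the norm $|\xi|_{C^1}+|\vartheta|_\infty/M$. The right-hand sides
are holomorphic in $(\xi,\vartheta,w)$ and continuous in $s$.

In the ball of radius $1/4$, one has $|\xi(a)-\xi(a')|\le d(a-a')/4$, so that \eq{eq:kernel}
applies to $X(a)-X(a')$. In the space dual to $L^q$, the norm of $(d+\ell)^{-1}$ is at most
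$C$, and that of $(d+\ell)^{-2}$ is at most $Cq\,\ell^{-2/q}=Ce^2q$. As $|\mu|_q\le2M$,
\begin{equation}
 |\dot\xi|_\infty\le CM\,,\qquad |\nabla\dot\xi|_\infty\le CMq\,,\qquad
 |\dot\vartheta|_\infty\le CM^2\,.
\end{equation}
The vector field is thus bounded by $CMq$. By Cauchy's inequality, its derivative in
$(\xi,\vartheta)$ is bounded by $CMq$ in the ball of radius $1/8$. For small $\beta$, Picard's
iteration converges on $[0,\tau]$ to a solution of norm at most $C\beta$, holomorphic in $w$.
In particular,
\begin{equation}
 |\mu(s,a)|\le|\omega_0(a)|+M\,.
 \label{eq:mu}
\end{equation}

We also need the variation of the solution when $w=w^\perp+\lambda H$, with $|H|\le C\sqrt\tau$.
At fixed $(\xi,\vartheta)$, the $\lambda$-derivative of \eq{eq:ode1} is $(K*H)(X)$, and that of
\eq{eq:ode2} is $O(M\sqrt\tau)$. Both are $O(\sqrt\tau)$ in our norm. By Gronwall's inequality,
$\p_\lambda(\xi,\vartheta)$ has norm at most $C\tau^{3/2}$. Inserting this back in the
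derivative of \eq{eq:ode1},
\begin{equation}
 |\p_\lambda\dot\xi-K*H|_{C^1}\le CMq\,\tau^{3/2}+C\sqrt\tau\,|\xi|_{C^1}
 \le C\beta\sqrt\tau\,.
 \label{eq:var}
\end{equation}

\subsection{Comparison with the Navier-Stokes solution}

For real $w$ the solution is real, and $X$ is the flow of a smooth divergence-free field
$\bar u$ with $|\bar u|_{C^1}\le CMq$. The field $\tilde\omega=\mu\circ X^{-1}$ satisfies
$|\tilde\omega|_2\le2M$ and
\begin{gather}
 \p_s\tilde\omega+\bar u\cdot\nabla(\tilde\omega+w)+(\alpha+R)\tilde\omega=0\,,\qquad
 \bar u=K*(w+J\tilde\omega)\,,\\
 \tilde\omega_k(s)=\int_a\mu(s,a)\,e^{-ik\cdot X(s,a)}\,.\label{eq:lag}
\end{gather}
Hence $\bar\omega=w+J\tilde\omega$ solves \eq{eq:NS} with the additional source
$\nabla\cdot F-\nu\nabla^2J\tilde\omega$, where
\begin{equation}
 F=\bar u\,J\tilde\omega-J(\bar u\,\tilde\omega)+(1-J)(\bar u\,w)\,,\qquad
 |F|_2\le C\ell qM^2\,.
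\end{equation}
The noise cancels in the difference $u'=u-\bar u$, whose energy obeys
\begin{equation}
 \tfrac12\p_s|u'|_2^2\le|\nabla\bar u|_\infty|u'|_2^2+|F|_2|u'|_2
 -\nu|\nabla u'|_2^2+\nu|\nabla u'|_2|\tilde\omega|_2\,.
\end{equation}
The last two terms sum to at most $\nu M^2$, and $|u'(0)|_2\le\ell M$. Gronwall's inequality
gives $|u'|_2\le CM(\ell+\sqrt{\nu\tau})$. Since $Pw=0$ and $M\sqrt\tau\le C\Omega$, we
conclude that on $\mathcal E$, for $s\le\tau$,
\begin{equation}
 |P\omega(s)-PJ\tilde\omega(s)|_2\le E\equiv C\,\Omega\,p\,\big(e^{-q/2}+\sqrt\nu\big)\,.
 \label{eq:compare}
\end{equation}

\subsection{Complex shift of the force}

By \eq{eq:lag}, the mode $\tilde\omega_k(\tau)$ and the product
$\tilde\omega_k(\tau)\tilde\omega_k(\tau-t)^*$ are integrals over the labels of
$B\,e^{-i\Phi}$. For one leg and two legs respectively,
\begin{align}
 B&=\mu(\tau,a)\,,&\Phi&=k\cdot X(\tau,a)\,,\\
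 B&=\mu(\tau,a)\,\mu(\tau-t,a')\,,&\Phi&=k\cdot[X(\tau,a)-X(\tau-t,a')]\,.
\end{align}
In the second case we take $0<t\le\tau/2$.

Fix $\omega_0$, $k$ and the labels. Let $L$ be the Gaussian variable obtained by replacing $X$
with $\zeta$ in $\Phi$, and let $\sigma^2$ be its variance. Put $\lambda=L/\sigma$,
$H=\mean{\lambda w}$ and $w^\perp=w-\lambda H$. Then $\lambda$ is a standard Gaussian variable
independent of $w^\perp$, and $|H|\le C\sqrt\tau$. Replacing $X$ with $\int_0^sK*H$ in $\Phi$
gives $\mean{\lambda L}=\sigma$. We claim that
\begin{equation}
 |\p_\lambda\Phi-\sigma|\le C\beta\,\sigma\,,
 \label{eq:phase}
\end{equation}
for complex $\lambda$ as long as $|w|\le M$.

For one leg, $\sigma^2=k^2D(\tau,\tau)=\varepsilon k^2\tau^3[1+O(\tau)]/3$, while \eq{eq:var}
bounds the left-hand side by $C\beta|k|\tau^{3/2}$. This proves the claim.

For two legs, \eq{eq:var} bounds the left-hand side by
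$C\beta|k|\sqrt\tau\,[t+\tau\,d(a-a')]$. On the other hand,
\begin{equation}
 \sigma^2=\sum_lN_l\frac{(k\cdot l^\perp)^2}{l^4}\int_0^\tau ds\,
 \Big[(g-g')^2+g\,g'\,\big|e^{il\cdot(a-a')}-1\big|^2\Big]\,,
\end{equation}
with $g=g_l(\tau-s)$ and $g'=g_l(\tau-t-s)$. For $s\le\tau/4$, one has $g-g'\ge ct$ and
$gg'\ge c\tau^2$. The forced directions are finite in number, so $|k\cdot l^\perp|\ge c|k|$
for all forced $l$ off at most one line. These $l$ generate $\mathbb Z^2$, so the sum of
$|e^{il\cdot(a-a')}-1|^2$ over them is at least $c\,d(a-a')^2$. Hence
\begin{equation}
 \sigma^2\ge c\,k^2\tau\,\big[t+\tau\,d(a-a')\big]^2\,,
 \label{eq:sigma}
\end{equation}
and \eq{eq:phase} follows in this case too.

We now restrict the average to $|w^\perp|\le M/2$ and $|\lambda|\le\sqrt q$. For $C_0$ large,
this event contains $\{|w|\le M/4,\,|\lambda|\le\sqrt q\}$, so that its complement has
probability at most $Ce^{-q/2}$. Moreover, $|w^\perp|\le M/2$ implies $|w|<M$ for all complex
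$|\lambda|\le2\sqrt q$. On this disc $B$ and $\Phi$ are holomorphic, and $\Phi$ is real on the
real axis. Setting $\sigma'=(1-C\beta)\sigma$, \Eq{eq:phase} gives
\begin{equation}
 |e^{-i\Phi}|\le e^{-\sigma'y}\qquad\text{for }\ \mathrm{Im}\,\lambda=-y\le0\,.
\end{equation}

We move the segment $[-\sqrt q,\sqrt q]$ to $y_0=\min\{\sigma',\sqrt q/2\}$ in the integral of
$Be^{-i\Phi}e^{-\lambda^2/2}$. Let $B_{\max}$ be the bound on $|B|$ given by \eq{eq:mu}. The
new segment contributes at most $CB_{\max}e^{y_0^2/2-\sigma'y_0}\le CB_{\max}e^{-y_0^2/2}$.
The two vertical sides contribute at most $CB_{\max}\sqrt q\,e^{-3q/8}$. Altogether,
\begin{equation}
 \big|\mean{1_{\mathcal E}\,B\,e^{-i\Phi}}_0\big|
 \le CB_{\max}\big(e^{-\sigma'^2/2}+e^{-q/8}\big)\,.
 \label{eq:shift}
\end{equation}
The integral of $B_{\max}$ over the labels is at most $2M$ for one leg and $4M^2$ for two.

\subsection{Choice of the parameters}

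For one leg, we sum the squares of \eq{eq:shift} over the $O(p^2)$ modes of the band and use
\eq{eq:compare}. The event $\mathcal E^c$ contributes at most
$\nrm{\omega}_4\mathrm{Prob}(\mathcal E^c)^{1/4}$. We obtain
\begin{equation}
 \nrm{\mean{P\omega(\tau)}_0}_2\le C\,\Omega\,p\,
 \Big(\sqrt q\,e^{-(1-C\beta)\varepsilon p^2\tau^3/6}+e^{-q/10}+\sqrt\nu\Big)\,.
 \label{eq:oneleg}
\end{equation}
Take $q=Q_\infty$, $C\beta\le\kappa$ and $\tau_0=\beta/(Mq)$. For $t\le\tau_0$, \Eq{eq:main2}
is \eq{eq:oneleg} with $\tau=t$. For $t>\tau_0$ it follows from the monotonicity in $t$ of the
left-hand side, because $p^2\tau_0^3=c\,p^2/(\Omega^3q^{9/2})=c\,Q_\infty$. If $Q_\infty<4$
the bound is trivial.

For \eq{eq:main}, we may assume $t>0$, $Q\ge4$ and $p(e^{-Q/2}+\sqrt\nu)\le1$. Indeed
$C_\omega(-t,k)=C_\omega(t,k)^*$, and the left-hand side never exceeds $2\Omega^2$. We take
$q=Q$ and $\tau=\beta/(Mq)$.

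If $t>\tau/2$, we condition on the history up to time $t-\tau/2$, and use the Cauchy-Schwarz
inequality and \eq{eq:oneleg} on a window of length $\tau/2$. Since $Q\le Q_\infty$, one has
$p^2\tau^3\ge cQ$, which gives \eq{eq:main}.

If $t\le\tau/2$, stationarity allows us to place the two fields at the times $\tau$ and
$\tau-t$. The event $\mathcal E^c$ contributes at most $C\Omega^2e^{-Q/2}$ to the sum over the
band. On $\mathcal E$, replacing $\omega$ by $J\tilde\omega$ costs at most
$C\Omega E+E^2\le C\Omega E$, by \eq{eq:compare}. The remaining terms are bounded by
\eq{eq:shift}, where \eq{eq:sigma} gives
\begin{equation}
 \sigma^2\ge c\,p^2t^2\tau\ge c\,\frac{p^2t^2}{\Omega\,Q^{3/2}}\ge c\,Q\,.
\end{equation}
Their sum is at most $Cp^2M^2e^{-cQ}\le C\Omega^2p^2e^{-cQ/2}$. This completes the proof of
\eq{eq:main}.

\end{document}
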